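\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}
\newcommand{\NN}{\mathbb N}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\KT}{\mathfrak T}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\kmin}{\kappa_{\min}}

\title{Computing with Tangles: A Short Proof}
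\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Tangles describe the highly connected regions of a graph, a matroid
  or any other structure with a connectivity function. Grohe and
  Schweitzer proved that all tangles of order at most $\ell$, and a
  canonical tree decomposition separating the maximal ones among them,
  can be computed in time $n^{O(\ell)}$ from an oracle for the
  connectivity function.

  We give a short proof of both results that uses nothing but
  submodular function minimisation. The tangles are found by testing an
  explicit list of candidates, without branch decompositions or
  duality. The tree is obtained in one step: for any two maximal
  tangles, take those minimum separations between them whose smaller
  side has the fewest elements.
\end{abstract}

\section{Introduction}

A tangle locates a highly connected region of a structure without
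saying what the region consists of. It only names, for each separation
of small order, the side on which the region lies. Robertson and
Seymour~\cite{gm10} defined tangles for graphs and proved that a single
tree decomposition separates all maximal tangles from one another.
Geelen, Gerards, and Whittle~\cite{ggw} extended this to connectivity
functions, a setting that includes matroids and the cut rank of graphs.
That the decomposition can be made \emph{canonical}, that is, invariant
under isomorphisms, was shown by Carmesin, Diestel, Hamann, and
Hundertmark~\cite{cdhh} for graphs and by Hundertmark~\cite{hun} in
general.

Grohe and Schweitzer~\cite{gs} turned these theorems into algorithms,
which they applied to isomorphism testing for graphs of bounded rank
width~\cite{gsiso}. For fixed $\ell$, they compute in polynomial time
first a data structure holding all tangles of order at most $\ell$, and
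then a canonical tree decomposition for these tangles. Both steps take
considerable work. The data structure rests on the duality between
tangles and branch decompositions, on an extension of the branch width
algorithm of Oum and Seymour~\cite{os}, and on a previously known bound
for the number of tangles. The decomposition is built one order at a
time. At each tangle node of the current tree the connectivity function
is contracted, a second induction decomposes the contraction, and the
results are lifted and merged.

The existence of the decomposition has since received shorter proofs,
among them those of Carmesin~\cite{car} (without canonicity) and of
Elbracht, Kneip, and Teegen~\cite{ekt}. Closest to ours is the one-step
construction of Carmesin and Kurkofka~\cite{ck}. Among the minimum
separations between two tangles, they keep those that cross the fewest
other relevant separations. This rule involves a count over a family
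that may be exponentially large, and it does not come with an
algorithm. None of these proofs addresses the problem of finding the
tangles. The generic algorithms of~\cite{ektalg} do, but they go
through the separations one by one. One could also guess, for each
tangle, a bounded set of elements that meets the intersection of any
three of its members~\cite{gsiso}. With Seibt's bound~\cite{seibt} on
the size of such sets, however, the exponent of the running time would
be exponential in $\ell$.

We reprove both results of~\cite{gs}, with the same running time
$n^{O(\ell)}$, as Theorems~\ref{theo:ds} and~\ref{theo:candec}. The
proof consists of three observations. First, on each lattice of minimum
separations a tangle simply picks the sets containing one particular
element. This gives a description of polynomial size for every tangle,
and a direct test of whether a description is valid. Second, a tangle
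is given by an explicit formula, either in one of its minimal members
or in its truncation to the previous order. Hence there are only
polynomially many descriptions to test. Third, the crossing number of
Carmesin and Kurkofka can be replaced by the product of the sizes of
the two sides of a separation. The best separations for this measure
can be read off from the descriptions, and their smaller sides form a
laminar family, which is the desired tree.

Several ingredients come from earlier work. Bases and their lattices
are taken from~\cite{os,gs}, and leftmost minimum separations
from~\cite{gs}. Describing a lattice of sets by the least member
containing each element goes back to Birkhoff~\cite{bir}; Oum and
Soko{\l}owski~\cite{osok} use an equivalent digraph to encode all
separations of a given order. Uncrossing with a minimal member of a
tangle is a standard device (see, for example,~\cite{seibt}). Refining
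the order by a tie-breaker is the method of~\cite{gm10,ggw}, used
recently in~\cite{vbd}. Those tie-breakers order the separations
linearly and so give up canonicity, whereas ours leaves some ties
unbroken. Our proof of Lemma~\ref{lem:cross} is a shortened form of the
corner argument in~\cite{ck}.

\section{Connectivity Functions and Tangles}
\label{sec:tangles}

This section fixes the terminology, which follows~\cite{gs}, and proves
two known lemmas. Throughout, $U$ is a set of $n\ge2$ elements, and
$\bar X:=U\setminus X$ for $X\subseteq U$. We fix a \emph{connectivity
function} $\kappa\colon2^U\to\NN$. This means that
$\kappa(\emptyset)=0$ and, for all $X,Y\subseteq U$,
\[
  \kappa(X)=\kappa(\bar X)
  \qquad\text{and}\qquad
  \kappa(X\cap Y)+\kappa(X\cup Y)\le\kappa(X)+\kappa(Y).
\]
The inequality is called \emph{submodularity}, and $\kappa(X)$ is the
\emph{order} of $X$. An empty intersection of subsets of $U$ is
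understood to be $U$.

\subsection{Tangles}

A family $\CT\subseteq2^U$ is a \emph{tangle of order} $k\ge0$ if
\begin{enumerate}[label=(T\arabic*),start=0,leftmargin=3.5em]
\item\label{t0} all members of $\CT$ have order less than $k$;
\item\label{t1} whenever $\kappa(X)<k$, one of $X$ and $\bar X$ belongs
  to $\CT$;
\item\label{t2} any three members of $\CT$, not necessarily distinct,
  have a common element;
\item\label{t3} no member of $\CT$ is a singleton.
\end{enumerate}
The order $k=\ord(\CT)$ is regarded as part of the tangle. The only
tangle of order $0$ is empty, and all other tangles contain $U$ (for
$n\le 1$ there would be no others). By \ref{t1} and \ref{t2},
\begin{equation}\label{eq:closure}
  X_1,X_2\in\CT,\quad Y\supseteq X_1\cap X_2,\quad\kappa(Y)<\ord(\CT)
  \quad\Longrightarrow\quad Y\in\CT.
\end{equation}

For $j\le\ord(\CT)$, the members of $\CT$ of order less than $j$ form a
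tangle of order $j$, the \emph{truncation} of $\CT$ to that order. Two
tangles $\CT,\CT'$ are \emph{incomparable} if neither is a truncation
of the other. Equivalently, there is a set $Z$ with $Z\in\CT$ and
$\bar Z\in\CT'$. Such a set is a \emph{$(\CT,\CT')$-separation}, and it
is \emph{minimum} if no $(\CT,\CT')$-separation has smaller order.

\begin{lemma}[\cite{gs}]\label{lem:leftmost}
  For incomparable tangles $\CT,\CT'$, one minimum
  $(\CT,\CT')$-separation is contained in all others. It is called
  \emph{leftmost} and denoted by $Z(\CT,\CT')$.
\end{lemma}

\begin{proof}
  Let $X,Y$ be minimum $(\CT,\CT')$-separations, of order $m$. By
  \eqref{eq:closure}, each of $X\cap Y$ and $X\cup Y$ is a
  $(\CT,\CT')$-separation if its order is at most $m$. So neither has
  order less than $m$, and by submodularity both have order exactly
  $m$. Thus the minimum $(\CT,\CT')$-separations are closed under
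  intersection.
\end{proof}

\subsection{Bases}

For disjoint $A,B\subseteq U$, let $\kmin(A,B)$ be the least order of a
set $Z$ with $A\subseteq Z\subseteq\bar B$, and let $\CL(A,B)$ be the
family of those $Z$ that attain it. By submodularity, $\CL(A,B)$ is
closed under union and intersection. The complements of its members
form $\CL(B,A)$. We call $(A,B)$ a \emph{base} if
$|A|,|B|\le\kmin(A,B)$, and we write $\CB_k$ for the set of bases with
$\kmin(A,B)<k$.

\begin{lemma}[\cite{os,gs}]\label{lem:base}
  Every set $X$ of order less than $k$ belongs to $\CL(A,B)$ for some
  $(A,B)\in\CB_k$.
\end{lemma}

\begin{proof}
  The pair $(\emptyset,\emptyset)$ is a base, and it serves for
  $X=\emptyset$ and $X=U$. For any other $X$, choose a base $(A,B)$
  with $A\subseteq X\subseteq\bar B$ that maximises $\kmin(A,B)$. Let
  $a\in X$ and $b\in\bar X$. Then
  $\kmin(A\cup\{a\},B\cup\{b\})=\kmin(A,B)$, since otherwise the
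  enlarged pair would be a better base. Hence some $Z_{ab}\in\CL(A,B)$
  contains $a$ but not $b$. It follows that
  $X=\bigcup_{a\in X}\bigcap_{b\in\bar X}Z_{ab}\in\CL(A,B)$, and so
  $\kmin(A,B)=\kappa(X)<k$.
\end{proof}

\subsection{The Model of Computation}

Our algorithms receive $U$ together with an oracle that evaluates
$\kappa$. The following is the only result that we use without proof.

\begin{fact}[Iwata, Fleischer, and Fujishige~\cite{iff};
  Schrijver~\cite{sch}]\label{fact:sfm}
  The minimum of an integer-valued submodular function on the subsets
  of an $n$-element set can be found with a number of oracle calls and
  arithmetic operations that is polynomial in $n$.
\end{fact}

Applied to $Z\mapsto\kappa(A\cup Z)$ on the subsets of
$\bar{A\cup B}$, it lets us evaluate $\kmin(A,B)$ in polynomial time.

\section{A Data Structure for Tangles}
\label{sec:ds}

We shall store a tangle by listing its members in a fixed family of
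polynomial size. For a base $(A,B)$ and $x\in U$, let
\[
  M(A,B,x):=\bigcap\{Z\in\CL(A,B)\mid x\in Z\},
  \qquad
  \CF_k:=\{M(A,B,x)\mid(A,B)\in\CB_k,\ x\in U\}.
\]
An element $y$ lies outside $M(A,B,x)$ exactly if $A\cup\{x\}$ and
$B\cup\{y\}$ are disjoint and
$\kmin(A\cup\{x\},B\cup\{y\})=\kmin(A,B)$. As
$|\CB_k|\le(n+1)^{2k}$, we can therefore compute $\CB_k$, all the sets
$M(A,B,x)$, and $\CF_k$ in time $n^{O(k)}$.

The \emph{trace} of a tangle $\CT$ of order $k$ is
$\tr(\CT):=\CT\cap\CF_k$. In the other direction, for a family
$\CS\subseteq2^U$ we let $\langle\CS\rangle_k$ consist of all sets of
order less than $k$ that contain a member of $\CS$.

\begin{lemma}\label{lem:point}
  Let $\CT$ be a tangle of order $k$, and let $(A,B)\in\CB_k$. Then
  there is an $x\in U$ such that
  \[
    Z\in\CT\iff x\in Z\qquad\text{for all }Z\in\CL(A,B).
  \]
  Moreover, $M(A,B,x)$ and $M(B,A,x)$ belong to $\CT$.
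\end{lemma}

\begin{proof}
  Let $P$ be the intersection of all sets in $\CT\cap\CL(A,B)$, and let
  $Q$ be the intersection of all sets in $\CT\cap\CL(B,A)$. By
  \eqref{eq:closure}, both families are closed under intersection, so
  $P,Q\in\CT$. Pick $x\in P\cap Q$, and let $Z\in\CL(A,B)$. If
  $Z\in\CT$, then $x\in P\subseteq Z$. If not, then $\bar Z\in\CT$ and
  $x\in Q\subseteq\bar Z$. This proves the equivalence. Taking
  complements, we see that it also holds on $\CL(B,A)$. Hence
  $P=M(A,B,x)$ and $Q=M(B,A,x)$.
\end{proof}

\begin{corollary}\label{cor:trace}
  Let $\CT$ be a tangle of order $k$. Then
  $\CT=\langle\tr(\CT)\rangle_k$. Furthermore, $\tr(\CT)$ contains all
  inclusion-wise minimal members of $\CT$, and it contains
  $Z(\CT,\CT')$ for every tangle $\CT'$ incomparable with $\CT$.
\end{corollary}

\begin{proof}
  Let $X\in\CT$. Take $(A,B)$ from Lemma~\ref{lem:base} and $x$ from
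  Lemma~\ref{lem:point}. Then $x\in X$, so $S:=M(A,B,x)\in\tr(\CT)$
  satisfies $S\subseteq X$ and $\kappa(S)=\kappa(X)$. Together with
  \eqref{eq:closure}, this gives the first two assertions. If
  $X=Z(\CT,\CT')$, then $\bar S\in\CT'$ by \eqref{eq:closure}. So $S$ is
  a minimum $(\CT,\CT')$-separation, and $S=X$.
\end{proof}

Next, we need to recognise the families that describe tangles. Call
$\CS\subseteq\CF_k$ \emph{admissible} if it satisfies \ref{t2},
\ref{t3}, and
\begin{itemize}[leftmargin=3.5em]
\item[(T1$'$)] for every $(A,B)\in\CB_k$ there is an $x\in U$ with
  $M(A,B,x)\in\CS$ and $M(B,A,x)\in\CS$.
\end{itemize}
These conditions can be checked by inspection in time $n^{O(k)}$.

\begin{lemma}\label{lem:test}
  The trace of a tangle of order $k$ is admissible. Conversely, if
  $\CS\subseteq\CF_k$ is admissible, then $\langle\CS\rangle_k$ is a
  tangle of order $k$.
\end{lemma}

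\begin{proof}
  The first assertion follows from Lemma~\ref{lem:point}. For the
  second, \ref{t0} holds by definition, and \ref{t2} passes from $\CS$
  to supersets. So does \ref{t3}, because the members of $\CS$ have at
  least two elements. To verify \ref{t1}, let $\kappa(X)<k$. Choose
  $(A,B)\in\CB_k$ with $X\in\CL(A,B)$, and choose $x$ by (T1$'$). If
  $x\in X$, then $X\supseteq M(A,B,x)$. Otherwise
  $\bar X\supseteq M(B,A,x)$.
\end{proof}

It remains to produce a short list of candidates. Let $k\ge1$. For a
set $X\subseteq U$ and for a tangle $\CT_0$ of order $k-1$, define
\begin{align*}
  \CP_k(X)&:=\big\{Y\subseteq U\;\big|\;\kappa(Y)<k,\text{ and }
    X\subseteq Y\text{ or }\kappa(X\cap Y)\ge k\big\},\\
  \CT_0^+&:=\big\langle\{X_1\cap X_2\mid X_1,X_2\in\CT_0\}\big\rangle_k.
\end{align*}
These families need not be tangles, but every tangle is one of them.

\begin{lemma}\label{lem:candidates}
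  Let $\CT$ be a tangle of order $k\ge1$, and let $\CT_0$ be its
  truncation to order $k-1$. Then $\CT=\CP_k(X)$ for some $X\in\CF_k$,
  or $\CT=\CT_0^+$.
\end{lemma}

\begin{proof}
  Suppose that the first alternative fails, and let $X$ be an
  inclusion-wise minimal member of $\CT$. If $Y\in\CT$ and
  $\kappa(X\cap Y)<k$, then $X\cap Y\in\CT$ by \eqref{eq:closure}, and
  so $X\subseteq Y$. Thus $\CT\subseteq\CP_k(X)$. As $X\in\CF_k$ by
  Corollary~\ref{cor:trace}, the inclusion is strict.

  Let $Y\in\CP_k(X)\setminus\CT$. Then
  $\bar Y\in\CT\subseteq\CP_k(X)$. By \ref{t2} we have
  $X\not\subseteq Y$, so $\kappa(X\cap Y)\ge k$. In particular
  $X\cap Y\neq\emptyset$, that is, $X\not\subseteq\bar Y$, and so
  $\kappa(X\cap\bar Y)\ge k$ as well. By submodularity, both $X\cup Y$
  and $X\cup\bar Y$ have order at most $2(k-1)-k=k-2$. Since they
  contain $X$, they belong to $\CT_0$. Their intersection is $X$.

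  Hence every minimal member of $\CT$ is the intersection of two
  members of $\CT_0$, which shows $\CT\subseteq\CT_0^+$. The reverse
  inclusion is \eqref{eq:closure}.
\end{proof}

Following~\cite{gs}, an \emph{efficient comprehensive tangle data
structure of order $\ell$} enumerates the tangles of order at most
$\ell$ as $\CT_1,\ldots,\CT_m$ and performs each of the following tasks
in polynomial time.
\begin{enumerate}[label=(\arabic*)]
\item Report $\ell$, the order of $\CT_i$, or the number of tangles up
  to a given order.
\item Decide whether a given set belongs to $\CT_i$.
\item Given $k\le\ell$ and a membership oracle for a tangle of order
  $k$, find the index of this tangle.
\item Find the index of the truncation of $\CT_i$ to a given order.
\item Compute $Z(\CT_i,\CT_j)$, or report that $\CT_i$ and $\CT_j$ are
  comparable.
\end{enumerate}

\begin{theorem}[Grohe and Schweitzer~\cite{gs}]\label{theo:ds}
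  For every $\ell\ge0$, an efficient comprehensive tangle data
  structure of order $\ell$ can be computed in polynomial time from an
  oracle for $\kappa$. Its construction and all its operations take
  time $n^{O(\ell)}$.
\end{theorem}

\begin{proof}
  We store each tangle as its order and its trace. By
  Corollary~\ref{cor:trace}, this determines the tangle and provides a
  membership test.

  We start with the empty tangle of order $0$. Once the tangles of
  order $k-1$ are known, we go through the candidates $\CC=\CP_k(X)$
  for $X\in\CF_k$ and $\CC=\CT_0^+$ for the tangles $\CT_0$ of order
  $k-1$. For each of them we compute $\CS:=\CC\cap\CF_k$. This is
  possible for $\CT_0^+$ because, by Corollary~\ref{cor:trace}, the
  sets $X_1,X_2$ in its definition may be taken from $\tr(\CT_0)$. If
  $\CS$ is admissible, we store the trace of $\langle\CS\rangle_k$,
  unless it is already stored for order $k$.

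  By Lemma~\ref{lem:test}, only tangles are stored. Conversely, every
  tangle of order $k$ is a candidate $\CC$ by
  Lemma~\ref{lem:candidates}. Then $\CS$ is its trace, so $\CS$ is
  admissible and $\langle\CS\rangle_k=\CC$. The number of tangles of
  order $k$ exceeds that of order $k-1$ by at most $|\CF_k|$. Hence
  there are $n^{O(\ell)}$ candidates altogether, and each is handled in
  time $n^{O(\ell)}$.

  Tasks (1) and (2) are immediate. For (3) and (4), we compute the
  trace of the tangle in question by membership queries and look it up.
  For (5), we select among the sets $S\in\tr(\CT_i)$ with
  $\bar S\in\CT_j$ one of least order and, subject to this, of least
  size. By Corollary~\ref{cor:trace} this is $Z(\CT_i,\CT_j)$, and if
  there is no such set, then the tangles are comparable.
\end{proof}

\section{Canonical Tree Decompositions}
\label{sec:tree}

A \emph{tree decomposition} $(T,\beta)$ of $U$ assigns to the nodes $t$
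of a tree $T$ disjoint, possibly empty, \emph{bags} $\beta(t)$ that
cover $U$. For an edge $st$, we write $\tilde\beta(s,t)$ for the union
of the bags in the component of $T-st$ containing $t$.

Let $\KT$ be a nonempty family of mutually incomparable tangles. As
in~\cite{gs}, a \emph{tree decomposition for $\KT$} is a tree
decomposition $(T,\beta)$ together with an injective map
$\tau\colon\KT\to V(T)$ that satisfies the three conditions below. To
state them, say that an oriented edge $(s,t)$ \emph{separates $\CT$
from $\CT'$} if the path from $\tau(\CT)$ to $\tau(\CT')$ traverses it
from $s$ to $t$ and $\tilde\beta(t,s)$ is a minimum
$(\CT,\CT')$-separation.
\begin{enumerate}[label=(TD\arabic*),leftmargin=4em]
\item\label{td1} For distinct $\CT,\CT'\in\KT$, some oriented edge
  separates $\CT$ from $\CT'$.
\item\label{td2} Every oriented edge separates some $\CT\in\KT$ from
  some $\CT'\in\KT$.
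\item\label{td3} If $\CT\in\KT$ and $s$ is adjacent to $\tau(\CT)$,
  then $\tilde\beta(s,\tau(\CT))\in\CT$.
\end{enumerate}
For a family that contains comparable tangles, these conditions are
imposed on its \emph{maximal} members, those that are not a truncation
of another member.

An \emph{isomorphism} from $\kappa$ to a connectivity function
$\kappa'$ on $U'$ is a bijection $f\colon U\to U'$ with
$\kappa'(f(X))=\kappa(X)$ for all $X$. A construction that yields
$(T,\beta,\tau)$ for $\kappa$ and $(T',\beta',\tau')$ for $\kappa'$ is
\emph{canonical} if every such $f$ is accompanied by an isomorphism
$g\colon T\to T'$ with $\beta'\circ g=f\circ\beta$ and
$\tau'\circ f=g\circ\tau$.

\subsection{A Laminar Family of Separations}

The nodes of our tree will be $U$ and the members of
\[
  \CZ(\KT):=\big\{Z(\CT,\CT')\;\big|\;\CT,\CT'\in\KT\text{ distinct},\
  |Z(\CT,\CT')|\le|Z(\CT',\CT)|\big\}.
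\]
We have to show that this family is \emph{laminar}: any two members are
disjoint, or one contains the other. For this purpose we define the
\emph{weight} of a set $X\subseteq U$ as
\[
  w(X):=n^2\kappa(X)+|X|\,|\bar X|.
\]
Then $w(X)=w(\bar X)$, and $w(X)\le w(Y)$ implies
$\kappa(X)\le\kappa(Y)$.

Two sets $X,Y$ \emph{cross} if $X\cap Y$, $X\cap\bar Y$,
$\bar X\cap Y$, and $\bar X\cap\bar Y$ are all nonempty. The function
$d(X):=|X|\,|\bar X|$ counts the edges leaving $X$ in the complete
graph on $U$, so
$d(X)+d(Y)=d(X\cap Y)+d(X\cup Y)+2\,|X\setminus Y|\,|Y\setminus X|$.
Combining this with the submodularity of $\kappa$, we obtain
\begin{equation}\label{eq:strict}
  w(X\cap Y)+w(\bar X\cap\bar Y)<w(X)+w(Y)
  \qquad\text{whenever $X$ and $Y$ cross.}
\end{equation}
Call a set \emph{light} if, for some tangles $\CT,\CT'$, it is a
$(\CT,\CT')$-separation of least weight. The complement of a light set
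is light.

\begin{lemma}\label{lem:cross}
  No two light sets cross.
\end{lemma}

\begin{proof}
  We first show that a light set cannot be split into two parts of
  smaller weight.

  \medskip\noindent\textit{Claim.}
  If $Z$ is light and is the disjoint union of $Z_1$ and $Z_2$, then
  $w(Z_1)\ge w(Z)$ or $w(Z_2)\ge w(Z)$.

  \smallskip\noindent\textit{Proof.}
  Let $Z$ be a $(\CT,\CT')$-separation of least weight, and suppose
  that $w(Z_1),w(Z_2)<w(Z)$. Then $Z_1$ and $Z_2$ have order at most
  $\kappa(Z)$, which is less than the orders of both tangles. As
  $Z\cap\bar{Z_1}\cap\bar{Z_2}=\emptyset$, some $Z_i$ belongs to $\CT$.
  As $\bar{Z_i}\supseteq\bar Z$, we have $\bar{Z_i}\in\CT'$. So $Z_i$
  is a $(\CT,\CT')$-separation of smaller weight than $Z$, a
  contradiction.\hfill$\lrcorner$

  \medskip
  Now suppose that $X$ and $Y$ are light and cross, where
  $w(X)\le w(Y)$. By the claim for $Y$, we may assume that
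  $w(X\cap Y)\ge w(Y)$, after replacing $X$ by $\bar X$ if necessary.
  Then \eqref{eq:strict} gives $w(\bar X\cap\bar Y)<w(X)\le w(Y)$. The
  claim for $\bar X$ and for $\bar Y$ therefore yields
  \[
    w(\bar X\cap Y)\ge w(X)\qquad\text{and}\qquad w(X\cap\bar Y)\ge w(Y).
  \]
  This contradicts \eqref{eq:strict} for the crossing sets $\bar X$ and
  $Y$.
\end{proof}

\begin{corollary}\label{cor:laminar}
  The family $\CZ(\KT)$ is laminar.
\end{corollary}

\begin{proof}
  Let $Z=Z(\CT,\CT')$, where $|Z|\le|Z(\CT',\CT)|$. Every minimum
  $(\CT,\CT')$-separation $X$ satisfies $X\supseteq Z$ and
  $\bar X\supseteq Z(\CT',\CT)$, and hence $|Z|\le|X|\le n-|Z|$. It
  follows that $|Z|\le n/2$ and $w(Z)\le w(X)$. Separations of larger
  order have larger weight, so $Z$ is light.

  By Lemma~\ref{lem:cross}, two members of $\CZ(\KT)$ are disjoint, or
  one contains the other, or their union is $U$. In the last case they
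  are again disjoint, because each has at most $n/2$ elements.
\end{proof}

\subsection{The Decomposition}

Write $\CZ:=\CZ(\KT)$. Its members are nonempty proper subsets of $U$.
Let $T$ be the tree with node set $\CZ\cup\{U\}$ and root $U$ in which
the parent of $Z\in\CZ$ is the smallest node that properly contains
$Z$. By laminarity this is well defined, and the subtree rooted at $Z$
consists of the nodes contained in $Z$. We put each element of $U$ into
the bag of the smallest node that contains it. Then $(T,\beta)$ is a
tree decomposition, and
\begin{equation}\label{eq:edge}
  \tilde\beta(P,Z)=Z,\qquad\tilde\beta(Z,P)=\bar Z
  \qquad\text{for every node $Z$ with parent $P$.}
\end{equation}
By \ref{t2} and laminarity, the nodes that belong to a tangle
$\CT\in\KT$ form a chain. We let $\tau(\CT)$ be the smallest of them,
or $U$ if $\CT$ is empty.

\begin{lemma}\label{lem:td}
  The triple $(T,\beta,\tau)$ is a tree decomposition for $\KT$.
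\end{lemma}

\begin{proof}
  If $|\KT|=1$, then $T$ has a single node and there is nothing to
  prove. So let $|\KT|\ge2$. Then all tangles in $\KT$ have positive
  order, and $\tau(\CT)\in\CT$ for all $\CT\in\KT$.

  Let $Z=Z(\CT,\CT')\in\CZ$, where $\CT,\CT'\in\KT$, and let $P$ be its
  parent. We have $\tau(\CT)\subseteq Z$ because $Z\in\CT$, and
  $\tau(\CT')\not\subseteq Z$ because $\bar Z\in\CT'$. By
  \eqref{eq:edge}, the edge $(Z,P)$ separates $\CT$ from $\CT'$, and
  $(P,Z)$ separates $\CT'$ from $\CT$. This proves \ref{td2}. For any
  two distinct tangles $\CT,\CT'\in\KT$, one of $Z(\CT,\CT')$ and
  $Z(\CT',\CT)$ lies in $\CZ$. So it also proves \ref{td1} and that
  $\tau$ is injective.

  For \ref{td3}, let $\CT\in\KT$ and $X:=\tau(\CT)$. The condition for
  the parent of $X$ is just $X\in\CT$. For a child $Y$ of $X$, we must
  show that $\bar Y\in\CT$. Since $Y\notin\CT$, it suffices to prove
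  $\kappa(Y)<\ord(\CT)$.

  Suppose that $\kappa(Y)\ge\ord(\CT)$, and write $Y=Z(\CT_1,\CT_2)$
  with $\CT_1,\CT_2\in\KT$. Then $\CT_1\neq\CT$, so $\CZ$ contains a
  $(\CT,\CT_1)$-separation or a $(\CT_1,\CT)$-separation $Z$. If
  $Z\in\CT$, then $Y\subseteq X\subseteq Z$, which is impossible as
  $Y,\bar Z\in\CT_1$. Thus $Z\in\CT_1$ and $\bar Z\in\CT$. Since
  \[
    \kappa(Z)<\ord(\CT)\le\kappa(Y)<\ord(\CT_2)
  \]
  and $Y$ is a minimum $(\CT_1,\CT_2)$-separation, we also have
  $Z\in\CT_2$. Hence $Z$ meets both $Y\in\CT_1$ and $\bar Y\in\CT_2$.
  By laminarity, $Z$ properly contains $Y$, and so it contains the
  parent $X$ of $Y$. But then $X$ and $\bar Z$ are disjoint members of
  $\CT$, a contradiction.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[Grohe and Schweitzer~\cite{gs}]\label{theo:candec}
  For every $\ell\ge0$, a canonical tree decomposition for the family
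  of all tangles of order at most $\ell$ can be computed in polynomial
  time from an oracle for $\kappa$. The running time is $n^{O(\ell)}$.
\end{theorem}

\begin{proof}
  We build the data structure of Theorem~\ref{theo:ds}. With task (4)
  we find the family $\KT$ of maximal tangles, which are mutually
  incomparable. With task (5) we compute $\CZ(\KT)$, and thus
  $(T,\beta)$, and with task (2) we compute $\tau$. By
  Lemma~\ref{lem:td}, the result is a tree decomposition for $\KT$.

  The definition of $(T,\beta,\tau)$ involves no choices. An
  isomorphism $f$ from $\kappa$ to $\kappa'$ preserves tangles,
  truncations, leftmost minimum separations, cardinalities, and
  inclusions. Therefore $g\colon X\mapsto f(X)$ is an isomorphism
  between the two trees with $\beta'\circ g=f\circ\beta$ and
  $\tau'\circ f=g\circ\tau$.
\end{proof}

\begin{example}
  Consider, as in~\cite{gs}, three triangles that share one vertex. Let
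  $U$ be the set of the nine edges, and let $\kappa(X)$ count the
  vertices incident with both $X$ and $\bar X$. The sets of order less
  than $2$ are the unions of the triangles
  $\Delta_1,\Delta_2,\Delta_3$, and the tangles of order $2$ are
  $\CT_i=\CP_2(\Delta_i)$. We have $Z(\CT_i,\CT_j)=\Delta_i$ for
  $j\ne i$. So for $\ell=2$ the tree $T$ is a star whose leaves are the
  nodes $\tau(\CT_i)=\Delta_i$ and whose centre $U$ has an empty
  bag.\hfill$\lrcorner$
\end{example}

\section{Conclusions}

Both the tangles of a connectivity function and a canonical tree
separating them can be written down explicitly, and the algorithm only
has to evaluate these descriptions. Our tree need not coincide with the
one constructed in~\cite{gs}, but it satisfies the same conditions.
That paper goes on to derive two variants from
Theorem~\ref{theo:candec}, one of them for directed trees. We have not
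tried to shorten those derivations.

The exponent of the running time comes from the enumeration of all
bases. Grohe and Schweitzer asked whether fixed-parameter tractable
algorithms exist, and our proof does not settle this. Korhonen and
Oum~\cite{ko} recently found such an algorithm for branch width, that
is, for deciding whether there is a tangle of a given order. By
Lemma~\ref{lem:candidates}, each tangle is determined by a single set
or by its truncation. It would be interesting to know whether these
sets can be found, and the resulting candidates tested, without going
through all bases.

\end{document}
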